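\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tor}{{\operatorname{tors}}}
\newcommand{\is}{{\operatorname{is}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intrinsic subgroups of elliptic curves over $\Q$]
{A short proof of the classification of intrinsic subgroups
of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
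The intrinsic subgroup of an elliptic curve over $\Q$ is the kernel of a
symmetric pairing on its rational torsion points. Yamazaki, Yang, Yoo and Yu
determined which subgroups of the fifteen groups in Mazur's theorem arise in
this way, and showed that each arises infinitely often. We give a short proof
of their theorem that can be checked by hand. It rests on a product formula
for the pairing and on classical Diophantine arguments. Beyond the statement
of Mazur's theorem, it uses no modular curves or modular functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. Yamazaki, Yang, Yoo and Yu
\cite{YYYY} introduced a biadditive symmetric pairing
\begin{equation}\label{eq:intro}
\gen{\cdot,\cdot}: E(\Q)_\Tor\times E(\Q)_\Tor\to\Q^\times\otimes\Q/\Z,
\end{equation}
whose definition is recalled in \S\ref{sect:pairing}. Its kernel
\[
E(\Q)_\Tor^\is:=\{P\in E(\Q)_\Tor\mid \gen{P,Q}=0
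\text{ for all }Q\in E(\Q)_\Tor\}
\]
is called the \emph{intrinsic subgroup}. The pairing is a form of the
Lichtenbaum--Tate pairing studied by Frey and R\"uck \cite{FR}.

By Mazur's theorem \cite[Theorem (8)]{Mazur}, the group $E(\Q)_\Tor$ is
isomorphic to $\Z/N\Z$ with $1\le N\le10$ or $N=12$, or to
$\Z/N\Z\times\Z/2\Z$ with $N\in\{2,4,6,8\}$. We give a new proof of the
following refinement.

\begin{theorem}[{\cite[Theorem 1.1]{YYYY}}]\label{thm:main}
For an elliptic curve $E$ over $\Q$, the pair
$(E(\Q)_\Tor,E(\Q)_\Tor^\is)$ is isomorphic to a pair $(A,B)$, where the
group $A$ and its subgroup $B$ are as follows.
\[
\extrarowheight3pt
\begin{array}{ll|ll}\hline\hline
A & |B| & A & |B| \\ \hline
0 & 1 & \Z/8\Z & 1,2\\
\Z/2\Z & 1,2 & \Z/N\Z\ \ (N=7,9,10,12) & 1\\
\Z/3\Z & 1,3 & \Z/2\Z\times\Z/2\Z & 1,2\\
\Z/4\Z & 1,2,4 & \Z/4\Z\times\Z/2\Z & 1,2\\
\Z/5\Z & 1,5 & \Z/6\Z\times\Z/2\Z & 1\\
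\Z/6\Z & 1,2,3 & \Z/8\Z\times\Z/2\Z & 1\\ \hline\hline
\end{array}
\]
Conversely, every such pair is realized by infinitely many elliptic curves
over $\Q$ with distinct $j$-invariants. For $A=\Z/4\Z\times\Z/2\Z$ this
includes both kinds of subgroup of order two, namely $B=2A$ and $B\ne2A$.
\end{theorem}

In \cite{YYYY}, the pairing is computed by means of theta functions,
generalized Dedekind eta functions and Hauptmoduln. Its vanishing is then
encoded by two families of auxiliary modular curves. Their rational points
are found from the Mazur--Kenku theorem on isogenies, from the LMFDB, and, for
one curve of genus two, with Magma. Existence is proved by counting points in
thin sets. Greene \cite{Greene} has since related the intrinsic subgroup to
cyclic isogenies over general fields and given an algorithm to compute it over
$\Q$; he quotes Theorem \ref{thm:main} without reproving it.

Our proof runs as follows. As in \cite{YYYY}, we put $E$ in Tate normal form
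and ask when a value of the pairing is a perfect power. Three observations
shorten the work. First, $\gen{P,P}$ is given by a product of differences of
$x$-coordinates of multiples of $P$ (Proposition \ref{prop:product}). This
replaces all the analysis. Second, the groups $\Z/8\Z$ and $\Z/12\Z$ reduce to
$\Z/4\Z\times\Z/2\Z$ and $\Z/6\Z\times\Z/2\Z$ by a $2$-isogeny, and
$\Z/8\Z\times\Z/2\Z$ reduces to $\Z/4\Z\times\Z/2\Z$ by biadditivity. The
curve of genus two never appears. The equations that remain are solved by one
descent lemma, proved in \S\ref{sect:dioph}, and by the classical cases
$3,5,7$ of Fermat's equation. Third, existence follows from a table of
explicit curves, whose torsion is determined by reduction modulo $3$ or $7$.

Several of these tools have precedents. The product formula is a variant of
Stange's expression of the Tate pairing through elliptic divisibility
sequences and nets \cite{Stange}, and self-pairings on the Tate normal form
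were computed algebraically by Castryck, Decru and Vercauteren \cite{CDV}.
The behavior of the pairing under a $2$-isogeny is a special case of the
projection formula in \cite[\S2.3]{YYYY}. We prove what we need of these
directly. The argument for points of order seven is essentially Hurwitz's
argument for the Klein quartic (see \cite[\S3]{Elkies}).

\subsection*{Notation and convention}
From now on we write $A:=E(\Q)_\Tor$ and $B:=E(\Q)_\Tor^\is$, and $O$ is the
origin of $E$. Squares, cubes and higher powers are understood in $\Q$. The
group $\Q^\times\otimes\Q/\Z$ is written additively. By unique factorization,
$z\otimes\frac1n=0$ if and only if $|z|$ is an $n$-th power.

\section{Pairing on the torsion points}\label{sect:pairing}

\subsection{Definition of the pairing}
Fix an equation $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$ for $E$, and put
$\psi:=2y+a_1x+a_3$ and $\pi:=-x/y$. Then $\pi$ is a uniformizer at $O$, and
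there we have
\begin{equation}\label{eq:expansion}
x=\pi^{-2}+\cdots,\qquad dx/\psi=(1+\cdots)\,d\pi .
\end{equation}
For $f\in\Q(E)^\times$ and $R\in E(\Q)$, let $f[R]\in\Q^\times$ be the leading
coefficient of $X\mapsto f(X+R)$ as a Laurent series in $\pi(X)$.

Given $P,Q\in A$, choose $n>0$ with $nP=O$ and $f_P\in\Q(E)^\times$ with
$\div(f_P)=n(P)-n(O)$. The pairing \eqref{eq:intro} is defined by
\[
\gen{P,Q}:=\frac{f_P[Q]}{f_P[O]}\otimes\frac1n .
\]
This is unchanged if $f_P$ is scaled or if $(f_P,n)$ is replaced by
$(f_P^m,mn)$. As $n$ divides the order of $f_P$ at every point, the leading
coefficients may be taken with respect to any uniformizers defined over $\Q$.
For completeness we prove the basic property of the pairing.

\begin{lemma}
The pairing $\gen{\cdot,\cdot}$ is biadditive and symmetric.
\end{lemma}
\begin{proof}
Take $n=|A|$. The function $f_Pf_{P'}/f_{P+P'}$ is a constant times an $n$-th
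power in $\Q(E)$, which gives additivity in the first variable. Weil
reciprocity, that is, the product formula for tame symbols
\cite[Chapter III, no.~4]{Serre}, gives
$(f_P[Q]/f_P[O])^n=\pm(f_Q[P]/f_Q[O])^n$. The two ratios therefore agree up to
sign, which gives symmetry.
\end{proof}

In particular, if $A$ is generated by a point $P$ of order $N$ and
$\gen{P,P}=\rho\otimes\frac1N$, then
\begin{equation}\label{eq:cyclic}
|B|=\frac{N}{\text{order of }\gen{P,P}}
=\max\{M : M\mid N,\ |\rho|\text{ is an $M$-th power}\}.
\end{equation}

\subsection{A product formula}
If $Q\in A$ has order two, we may take $f_Q=x-x(Q)$. Hence
\begin{equation}\label{eq:two}
\gen{Q,R}=(x(R)-x(Q))\otimes\tfrac12\qquad(R\in A,\ R\ne O,Q).
\end{equation}
On a curve $y^2=x(x^2+ax+b)$ we have $x=y^2/b+\cdots$ at $Q=(0,0)$, so
\begin{equation}\label{eq:two-self}
\gen{Q,Q}=b\otimes\tfrac12 .
\end{equation}
For points of higher order we have the following formula.

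\begin{proposition}\label{prop:product}
If $P\in A$ has order $N\ge3$, then $\gen{P,P}=\rho\otimes\frac1N$, where
\[
\rho=\psi(P)^2\prod_{k=2}^{N-2}\bigl(x(kP)-x(P)\bigr).
\]
\end{proposition}
\begin{proof}
Put $g:=x-x(P)$ and $D_k:=((k+1)P)-(kP)$. The function $g(X-kP)$ has divisor
$D_k-D_{k-1}$. Hence $f(X):=\prod_{k=1}^Ng(X-kP)^k$ has divisor
\[
ND_N-(D_0+\dots+D_{N-1})=N(P)-N(O).
\]
Shifting the index, we find
\[
\frac{f(X+P)}{f(X)}=g(X)^{1-N}\prod_{k=1}^{N-1}g(X-kP).
\]
Take leading coefficients at $X=O$. Since $g[O]=1$, we obtain
$f[P]/f[O]=\prod_{k=1}^{N-1}g[kP]$. For $2\le k\le N-2$ we have
$g[kP]=x(kP)-x(P)$. At $\pm P$ the function $g$ has a simple zero. As $dx/\psi$
is invariant under translation, \eqref{eq:expansion} gives
$g[\pm P]=\psi(\pm P)=\pm\psi(P)$. Thus $f[P]/f[O]=-\rho$.
\end{proof}

\subsection{Isogenies of degree two}

\begin{lemma}\label{lem:isogeny}
Let $R\in A$ have order $4m$, put $K:=2mR$, and let $\phi:E\to E'$ be the
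isogeny with kernel $\{O,K\}$. Then $\phi(R)$ has order $2m$, all points of
$E'[2]$ are rational, and $\gen{\phi(R),\phi(R)}=2\gen{R,R}$.
\end{lemma}
\begin{proof}
The first assertion is clear. The group $\phi(E[2])$ is Galois stable of order
two, so it consists of rational points. The rational point $\phi(mR)$ has order
two, and it lies outside $\phi(E[2])$ because $mR\notin E[2]$. This proves the
second assertion.

Take $n=4m$ and $f=f_R$. The functions $f_{\phi(R)}(\phi(X))$ and $f(X)f(X+K)$
have the same divisor. Since $\phi$ pulls uniformizers back to uniformizers,
\begin{align*}
\gen{\phi(R),\phi(R)}&=\frac{f[R]\,f[R+K]}{f[O]\,f[K]}\otimes\frac1n\\
&=\gen{R,R}+\gen{R,R+K}-\gen{R,K}=2\gen{R,R}.\qedhere
\end{align*}
\end{proof}

\section{Diophantine equations}\label{sect:dioph}

We quote the following result of Euler ($\ell=3$), Dirichlet and Legendre
($\ell=5$), and Lam\'e ($\ell=7$). Elementary proofs are given in
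\cite[Chapter I]{Rib}.

\begin{theorem}\label{thm:fermat}
For $\ell\in\{3,5,7\}$, the equation $X^\ell+Y^\ell=Z^\ell$ has no solution in
nonzero integers.
\end{theorem}

All our other equations are covered by the next lemma, which collects some
classical descents. Its case $a=0$ goes back to Fermat, and its corollary to
Euler.

\begin{lemma}\label{lem:descent}
Suppose that $a\in\{0,\pm1\}$ and $b=\pm1$, or that $a=\pm3$ and $b=3$. If
$\xi\in\Q^\times$ and $|\xi(\xi^2+a\xi+b)|$ is a square, then $\xi$ is an
integer dividing $b$.
\end{lemma}
\begin{proof}
Put $d:=a^2-4b\in\{\pm4,-3,5\}$ and consider the elliptic curves
\[
C:y^2=x(x^2+ax+b),\qquad C':y^2=x(x^2-2ax+d).
\]
After changing the signs of both $\xi$ and $a$ if necessary, we have a point
$(\xi,\eta)\in C(\Q)$.

We recall descent by $2$-isogeny \cite[Chapter III, \S\S5--6]{ST}. The classes
of $1$, of $b$ and of the nonzero $x$-coordinates of points of $C(\Q)$ form a
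subgroup $S$ of $\Q^\times/(\Q^\times)^2$, and each class in $S$ contains a
positive or negative divisor of $b$. The same holds for the group $S'$ defined
by $C'$ and $d$, and
\[
2^{\rank C(\Q)}=|S|\,|S'|/4 .
\]
Here $|S'|\le4$, since $|d|$ is a prime power.
\begin{itemize}
\item If $b=1$, then $x^2+ax+b$ is always positive. So $S$ consists of positive
classes, and $|S|=1$.
\item If $b=-1$, then $|S|\le2$. Also $x^2-2ax+d=(x-a)^2+4$ is always positive,
so $|S'|\le2$.
\item If $b=3$, then $x^2+ax+b$ is always positive, so $|S|\le2$. A point of
$C'(\Q)$ with $x=-z^2\ne0$ would make $3-2az^2-z^4$ a square. If $\ord_3(z)>0$,
this number has $3$-adic valuation one. Otherwise its quotient by $z^4$ is
congruent to $-1$ modulo $3$. Hence $-1\notin S'$, and $|S'|\le2$.
\end{itemize}
In each case $C(\Q)$ is finite, so its affine points are integral by the
Nagell--Lutz theorem. The points $(\xi,\eta)$ and $(\xi,\eta)+(0,0)$ have
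$x$-coordinates $\xi$ and $b/\xi$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:euler}
If $w$ is a cube and $|1+w|$ is a square, then $w\in\{-1,0,8\}$.
\end{corollary}
\begin{proof}
Write $w=(\xi-1)^3$, so that $1+w=\xi(\xi^2-3\xi+3)$. The lemma gives
$\xi\in\{0,\pm1,\pm3\}$. The values $\xi=-1,-3$ give $|1+w|=7,63$, which are
not squares.
\end{proof}

\section{Computation of the pairings}\label{sect:comp}

\subsection{Tate normal form}\label{sect:tate}
We recall some standard formulas (see \cite[\S2 and Table 1]{Suth}). If
$P\in A$ has order $N\ge4$, we may assume that $P=(0,0)$ and that $E$ is
\[
E(b,c):\ y^2+(1-c)xy-by=x^3-bx^2\qquad(b,c\in\Q),
\]
whose discriminant is
\[
\Delta=b^3\bigl(16b^2+(1-20c-8c^2)b+c(c-1)^3\bigr).
\]
Put $x_k:=x(kP)$. The group law gives $x_2=b$, $x_3=c$ and
$x_{k-1}x_k^2x_{k+1}=b^2(b-x_k)$ for $2\le k\le N-2$. Thus $N=4$ if and only if
$c=0$, and $N=5$ if and only if $b=c$. For $N\ge6$ we may write
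\begin{equation}\label{eq:rs}
b=rs(r-1),\qquad c=s(r-1)\qquad(r\ne0,1,\ s\ne0),
\end{equation}
and the recurrence gives
\[
x_4=r(r-1),\qquad x_5=rs(s-1),\qquad
x_6=\frac{s(r-1)(r-s)}{(s-1)^2}\quad(\text{if }N>6).
\]
We have $x_i=x_j$ exactly when $iP=\pm jP$. By Proposition \ref{prop:product},
$\gen{P,P}=\rho\otimes\frac1N$ with $\rho=b^2x_2x_3\cdots x_{N-2}$. This yields
the following table.
\begin{equation}\label{eq:table}
\extrarowheight3pt
\begin{array}{c|ll|l}\hline\hline
N & \multicolumn{2}{l|}{\text{condition for order }N} & \rho\\ \hline
4 & x_3=x_1: & c=0 & b^3\\
5 & x_3=x_2: & b=c & b^4\\
6 & x_4=x_2: & s=1 & b^4c\\
7 & x_4=x_3: & r=s & b^4c^2=r^{10}(r-1)^6\\
8 & x_5=x_3: & r(2-s)=1 & b^4c^2x_4=b^4c^2r^2(s-1)\\
9 & x_5=x_4: & r-1=s(s-1) & b^4c^2x_4^2=(rs)^6s^8(s-1)^8\\
10 & x_6=x_4: & s(r-s)=r(s-1)^2 & b^4c^2x_4^2x_5=(rs)^7(r-1)^8(s-1)\\
\hline\hline
\end{array}
\end{equation}

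\subsection{Points of order four}
The equation of $E(b,0)$ can be written as
\[
(2y+x-b)^2=(x-b)(4x^2+x-b).
\]
So its $2$-torsion is rational exactly when it is of the form
\[
E_v:=E\bigl((v^2-1)/16,\,0\bigr),\qquad v\in\Q\setminus\{0,\pm1\},
\]
and then $\Delta=b^4v^2$. The points of order two on $E_v$ are $2P$ and two
points $Q_\pm$ with $x(Q_\pm)=(\pm v-1)/8$. Since $\gen{Q_\pm,2P}=0$, we have
$\gen{Q_\pm,Q_\pm}=\gen{Q_\pm,Q_\mp}$. Hence \eqref{eq:table} and
\eqref{eq:two} give
\begin{equation}\label{eq:four}
\begin{gathered}
-\gen{P,P}=(v^2-1)\otimes\tfrac14,\\
\gen{Q_\pm,P}=\bigl(2(1\mp v)\bigr)\otimes\tfrac12,\qquad
\gen{Q_\pm,Q_\pm}=v\otimes\tfrac12 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:four}
Suppose that $E[2]\subset A$. Let $P\in A$ have order four, and let $Q\ne2P$
have order two.
\begin{enumerate}
\item We have $\gen{P,P}\ne0$.
\item The elements $\gen{2P,P}$ and $\gen{Q,Q}$ are not both zero.
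\end{enumerate}
\end{proposition}
\begin{proof}
We use \eqref{eq:four} and Lemma \ref{lem:descent} with $a=0$. If (1) fails,
then $v^2=1\pm z^4$ for some $z\in\Q^\times$. For $\xi=z^2$ we get
$|\xi(\xi^2\pm1)|=(zv)^2$. So $\xi=1$ and $v^2\in\{0,2\}$, which is impossible.
If (2) fails, then $|v(v^2-1)|$ is a square. So $v=\pm1$, which is also
impossible.
\end{proof}

\subsection{Points of order six}

\begin{proposition}\label{prop:six}
Let $P\in A$ have order six.
\begin{enumerate}
\item We have $\gen{P,P}\ne0$.
\item If $E[2]\subset A$, then $\gen{P,P}$ has order six.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $s=1$, we have $b=c(c+1)$. Writing $c=-1/(1+w)$, we obtain
\[
\rho=-\frac{w^4}{(1+w)^9},\qquad
\Delta=c^6(c+1)^3(9c+1)=\frac{w^3(w-8)}{(1+w)^{10}},
\]
where $w\notin\{-1,0,8\}$. Thus $2\gen{P,P}=0$ if and only if $w$ is a cube,
and $3\gen{P,P}=0$ if and only if $|1+w|$ is a square. Now (1) follows from
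Corollary \ref{cor:euler}.

In (2), $\Delta$ is a square, and hence so are $w^2-8w$ and $1-8/w$. If $w$
were a cube, Corollary \ref{cor:euler} applied to $-8/w$ would give
$w\in\{8,-1\}$. Suppose next that $|1+w|$ is a square. The equation
$u^2-wu+2w=0$ has a rational root $u$, and
\[
w=\frac{u^2}{u-2},\qquad 1+w=\frac{(u-1)(u+2)}{u-2},\qquad u\ne1,\pm2 .
\]
The nonzero number $\xi:=(u^2-4)/(4(u-1))$ satisfies
\[
\xi(1+w)=(1+u/2)^2,\qquad \xi^2-\xi+1=(\xi-u/2)^2 .
\]
Lemma \ref{lem:descent} gives $\xi=\pm1$, and the second identity excludes
$\xi=-1$. So $u\in\{0,4\}$ and $w\in\{0,8\}$, a contradiction.
\end{proof}

\subsection{Points of order seven, nine and ten}

\begin{proposition}\label{prop:large}
If $P\in A$ has order $N\in\{7,9,10\}$, then $\gen{P,P}$ has order $N$.
\end{proposition}
\begin{proof}
Otherwise $|\rho|$ is an $\ell$-th power for some prime $\ell\mid N$.

For $N=7$ write $r=m/n$, and for $N=9$ write $s=m/n$, in lowest terms. By
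\eqref{eq:table}, either $m^{10}(m-n)^6n^{-16}$ is a seventh power or
$m^8(m-n)^8n^{-16}$ is a cube. The integers $m$, $m-n$, $n$ are nonzero and
pairwise coprime, and the exponents are prime to $\ell$. So all three integers
are $\ell$-th powers, contrary to Theorem \ref{thm:fermat}.

For $N=10$ write $s=1/(1+t)$. Then \eqref{eq:table} gives $r=1/(1+t-t^2)$ and
\[
\rho=-\frac{t^9u^8}{(1+t-t^2)^{15}},\qquad\text{where } u:=\frac{1-t}{1+t}.
\]
Here $t\ne0,1$, because $r\ne1$. If $\ell=2$, then $|t(t^2-t-1)|$ is a square,
contrary to Lemma \ref{lem:descent}. Let $\ell=5$. At every prime where $t$ is
not a unit we have $u\equiv\pm1$, so $t$ and $u$ are both fifth powers. Write
$t=m/n$ in lowest terms and put $d:=\gcd(n-m,n+m)\in\{1,2\}$. Then $m$, $n$,
$(n-m)/d$ and $(n+m)/d$ are nonzero fifth powers. If $d=1$, the first two add
up to the last. If $d=2$, the last two add up to $n$. Both contradict
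Theorem \ref{thm:fermat}.
\end{proof}

\begin{remark}
This is our only use of Theorem \ref{thm:fermat}. For the same three cases,
\cite{YYYY} quotes the Mazur--Kenku theorem for $X_0(49)$ and $X_0(50)$, and
the Mordell--Weil group of a curve of conductor $27$.
\end{remark}

\section{End of the proof}

\subsection{Proof of non-existence}
We go through Mazur's list. There is nothing to prove if $A$ is cyclic of order
at most five. If $A$ is cyclic of order $6$, $7$, $9$ or $10$, the assertion
follows from \eqref{eq:cyclic} and Propositions \ref{prop:six}~(1) and
\ref{prop:large}.

\medskip\noindent\textbf{Case of $A\cong\Z/2\Z\times\Z/2\Z$.}
Moving the largest root of the cubic to $0$, we write
$E:y^2=x(x+e)(x+e')$ with $e,e'>0$. If $(0,0)\in B$, then \eqref{eq:two} gives
$e=\alpha^2$ and $e'=\beta^2$ with $\alpha,\beta\in\Q_{>0}$. The rational point
$(\alpha\beta,\alpha\beta(\alpha+\beta))$ then has double $(0,0)$, so it has
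order four. This is impossible, and hence $|B|\le2$.

\medskip\noindent\textbf{Case of $A\cong\Z/4\Z\times\Z/2\Z$.}
By Proposition \ref{prop:four}, the group $B$ has no element of order four and
does not contain $E[2]$. Hence $|B|\le2$.

\medskip\noindent\textbf{Case of $A\cong\Z/6\Z\times\Z/2\Z$.}
Every nonzero element of $A$ is $kP$ for some $P$ of order six and $0<k<6$.
Proposition \ref{prop:six}~(2) gives $\gen{kP,P}\ne0$. Hence $B=0$.

\medskip\noindent\textbf{Case of $A\cong\Z/8\Z\times\Z/2\Z$.}
Let $R\in A$ have order eight, and apply Proposition \ref{prop:four} to $P=2R$.
Part (1) gives $\gen{4R,R}=\gen{P,P}\ne0$. Since $\gen{2P,P}=\gen{8R,R}=0$,
part (2) gives $\gen{Q,Q}\ne0$ for the other two points $Q$ of order two. So
$B$ has no element of order two, and $B=0$.

\medskip\noindent\textbf{Case of $A\cong\Z/8\Z$ or $\Z/12\Z$.}
Apply Lemma \ref{lem:isogeny} to a generator $R$. If $|A|=8$, then Proposition
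\ref{prop:four}~(1) for $E'$ gives $2\gen{R,R}\ne0$, so $|B|\le2$. If $|A|=12$,
then Proposition \ref{prop:six}~(2) for $E'$ shows that $2\gen{R,R}$ has order
six. So $\gen{R,R}$ has order twelve, and $B=0$.

\subsection{Proof of existence}
Each of the groups $\Z/N\Z$ $(N=7,9,10,12)$ and $\Z/N\Z\times\Z/2\Z$ $(N=6,8)$
embeds in $E(\Q)$ for curves $E$ with infinitely many $j$-invariants
\cite[Table 3]{Kubert}. These groups are maximal in Mazur's list, so each is
the whole of $A$, and we have just shown that $B=0$.

For the other groups, let $p$ run over the primes congruent to $1$ modulo $21$.
We claim that the following curves have $A\cong A_0$ and $|B|=M$.
\[
\extrarowheight3pt
\begin{array}{lll}\hline\hline
A_0 & M & E\\ \hline
0 & 1 & y^2=x^3+3x^2-p(x+1)\\
\Z/2\Z & 1,2 & y^2=x(x^2-x-p^M)\\
\Z/3\Z & 1,3 & y^2+xy+p^My=x^3\\
\Z/4\Z & 1,2,4 & E(p^M,0)\\
\Z/5\Z & 1,5 & E(p^M,p^M)\\
\Z/6\Z & 1,2 & E(c^2+c,c),\quad c=p^M\\
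       & 3 & E(c^2+c,c),\quad c=-p^3/(1+p^3)\\
\Z/8\Z & 1,2 & E(b,c),\quad s=1+4p^M,\ r=1/(2-s)\text{ in \eqref{eq:rs}}\\
\Z/2\Z\times\Z/2\Z & 1,2 & y^2=x(x+1)(x-p^M)\\
\Z/4\Z\times\Z/2\Z & 1 & E_v,\quad v=2p\\
 & 2 & E_v,\quad v=p+1/(4p)\\
 & 2 & E_v,\quad v=(2p^2-1)^2/(2p^2+1)^2\\ \hline\hline
\end{array}
\]

\medskip\noindent\textbf{The torsion subgroup.}
If $\ell$ is an odd prime of good reduction, then $A$ injects into $E(\F_\ell)$
\cite[VII.2.1, VII.3.4]{Sil}, and this group has at most $2\ell+1$ elements.
The curves with $|A_0|<8$ reduce modulo $3$ to
\begin{gather*}
y^2=x^3-x-1,\qquad y^2=x(x^2-x-1),\qquad y^2+xy+y=x^3,\\
E(1,0),\qquad E(1,1),\qquad E(2,1),\qquad y^2=x^3-x .
\end{gather*}
The discriminants $-368$, $80$, $-26$, $17$, $-11$, $80$, $64$ of these
equations are prime to $3$. The curves with $|A_0|=8$ reduce modulo $7$ to
$E(3,5)$, with $\Delta\equiv-1$, or to $E_v$ with $v=2,3,4$. These are
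nonsingular as well.

In particular every $E$ in the table is an elliptic curve. It contains a copy
of $A_0$, by inspection or by \S\ref{sect:comp}. The first three reductions
have $1$, $2$ and $3$ points over $\F_3$, and in all other cases
$2\ell+1<2|A_0|$. Hence $A\cong A_0$.

\medskip\noindent\textbf{Cyclic case.}
Let $|A|=N\ge2$. The point $P=(0,0)$ generates $A$, and
$\gen{P,P}=\rho\otimes\frac1N$. Here $\rho=-p^M$ for $N=2$ by
\eqref{eq:two-self}, $\rho=p^{2M}$ for $N=3$ by Proposition \ref{prop:product},
and $\rho$ is given by \eqref{eq:table} for $N\ge4$. In each case $|\rho|$ is
an $M$-th power and $\ord_p(\rho)=(N-1)M$; for example,
$\rho=-p^{15}/(1+p^3)^9$ when $(N,M)=(6,3)$. Since $\gcd((N-1)M,N)=M$, we get
$|B|=M$ from \eqref{eq:cyclic}.

\medskip\noindent\textbf{Non-cyclic case.}
Consider $y^2=x(x+1)(x-p^M)$. By \eqref{eq:two}, a point $(e,0)$ lies in $B$ if
and only if the distances from $e$ to the other two roots are squares. The
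distance $p^M+1\equiv2\bmod3$ is not a square. So $B=0$ for $M=1$, and
$B=\{O,(0,0)\}$ for $M=2$.

For $E_v$ we know that $|B|\le2$, and we use \eqref{eq:four}.
\begin{itemize}
\item If $v=2p$, then neither $v^2-1$ nor $v$ is a square. So none of $2P$,
$Q_+$, $Q_-$ lies in $B$, and $B=0$.
\item If $v=p+1/(4p)$, then $v^2-1=(p-1/(4p))^2$. So $B=\{O,2P\}=2A$.
\item If $v=(2p^2-1)^2/(2p^2+1)^2$, then $v$ and $2(1-v)=(4p)^2/(2p^2+1)^2$ are
squares. So $B=\{O,Q_+\}\ne2A$.
\end{itemize}
This proves the claim, and both kinds of subgroup of order two occur.

Finally, the equation of $E_v$ becomes a nodal cubic at $v=1$, and every other
equation in the table becomes a nodal cubic at $p=0$. The $j$-invariant has a
pole at such a value, so in each family it is a nonconstant rational function
of $p$. It therefore takes infinitely many values, and Theorem \ref{thm:main}
is proved. \qed

\end{document}
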